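\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}

\title{On the exponential rate of finite ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nondeterministic finite automaton (NFA) is finitely ambiguous if its number of accepting runs on a word is bounded independently of the word. Let $D(n)$ be the largest number of accepting runs that such an automaton with $n$ states can have on one word. Kiefer, Mazowiecki, Ryzhikov and Wi\'sniewski proved that $D(n)=2^{\Oh(n)}$, with an implicit base above $1000$, and that $D(n)=\Omega((1+\sqrt2)^n)$. We improve both bounds, to
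$10^{n/2-3}\le D(n)\le 15^n$.
If all strongly connected components are singletons, the upper bound drops to $(3+\sqrt3)^n$. If there are $o(n)$ components, it drops to $4^{n+o(n)}$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

An NFA is \emph{$N$-ambiguous} if no word has more than $N$ accepting runs, and \emph{finitely ambiguous} if this holds for some $N$. Algorithms for finitely ambiguous weighted automata and transducers often follow all accepting runs at once, or split the automaton into $N$ unambiguous ones. Their cost then depends on $N$. This motivates the study of $D(n)$, the least $N$ such that every finitely ambiguous NFA with $n$ states is $N$-ambiguous.

Weber and Seidl~\cite{WS} proved $D(n)\le 5^{n/2}n^n$ and gave examples with $2^{1.0221n}$ runs. Recently Kiefer, Mazowiecki, Ryzhikov and Wi\'sniewski~\cite{KMRW} proved $D(n)=2^{\Oh(n)}$ and $D(n)=\Omega((1+\sqrt2)^n)$. They do not optimise the upper bound. As written, their estimates give the base $512$ for chain NFAs and $512\sqrt5\approx1145$ in general. Since $D$ is supermultiplicative, the limit $\lambda=\lim_n D(n)^{1/n}$ exists, and the remaining question is its value. We prove that for all $n\ge1$
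\[
 10^{n/2-3}\ \le\ D(n)\ \le\ 15^n .
\]
The lower bound holds over a fixed alphabet. The following table compares the bases.
\begin{center}
\begin{tabular}{l|c|c}
 & \cite{KMRW} & this paper\\\hline
upper bound, all NFAs & $\approx1145$ & $15$\\
upper bound, chains of singleton components & $72$ & $2+\sqrt3\approx3.732$\\
lower bound, all NFAs & $1+\sqrt2\approx2.414$ & $\sqrt{10}\approx3.162$
\end{tabular}
\end{center}
We also obtain the upper bound $(3+\sqrt3)^n$ for all NFAs whose strongly connected components (SCCs) are singletons, and $4^{n+k}(n/k)^{5k}$ for NFAs with $k$ SCCs. We do not determine $\lambda$, and we do not claim that either end of the interval $[\sqrt{10},15]$ is its true value.

The bounds have two further consequences. First, an NFA with $\Oh(m^d)$ accepting runs on words of length $m$ has at most $15^nm^d$ of them. Second, in a finite semigroup generated by $n\times n$ zero-one matrices, the entries of each element sum to at most $15^n$. This sharpens the corresponding result of~\cite{KMRW}. For arbitrary rational generators, a polynomial bound on the bit size of the entries is proved in~\cite{AGLSW}.

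\paragraph*{Technical overview}
As in~\cite{WS}, we group runs by the sequence of SCCs that they visit. From~\cite{KMRW} we take the plan of the recursion. A run is cut at a moment when it has left its first SCC and has not entered its last one. Few such moments are needed once we fix the set of states reachable when the run leaves the first SCC, or the analogous set for the last. Repeated cutting describes a run by a binary tree.

For singleton SCCs, the two parts of a cut run are of different kinds. On the left part the first state can loop throughout, and on the right part the last state can. For any two states, finite ambiguity yields a step between them that cannot be taken while both loop. A left part is cut after this step, and a right part before it. As a result the tree can be recovered from a few marks on its leaves, and the Catalan factor disappears.

For general SCCs we use a graph of Indzhev and Kiefer~\cite{IK}, in which reachable sets are cliques and co-reachable sets are cocliques. We organise the sum over all trees as a product of $2\times2$ matrices, one for each SCC, whose entries depend only on this graph. It then suffices to bound the norm of one matrix.

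The lower bound alternates three-state SCCs with single states. Each single state is filled and emptied four times while the runs pass between its two neighbours. This multiplies the number of runs by $100$ for every four states.

\paragraph*{Organisation}
Section~\ref{sec:preliminaries} fixes notation and collects the tools. Section~\ref{sec:singleton} treats singleton SCCs, Section~\ref{sec:general} proves the general upper bound and its consequences, and Section~\ref{sec:lower} gives the lower bound.

\section{Preliminaries}\label{sec:preliminaries}

Let $\A=(Q,\Sigma,\delta,Q_I,Q_F)$ be an NFA. A \emph{run} on $w=w_1\cdots w_m$ is a sequence of states $\rho_0,\dots,\rho_m$ with $(\rho_{t-1},w_t,\rho_t)\in\delta$ for $1\le t\le m$. It is \emph{accepting} if $\rho_0\in Q_I$ and $\rho_m\in Q_F$. We call $\rho_t$ the state at \emph{time} $t$. We write $p\trans{w}q$ if some run on $w$ leads from $p$ to $q$, and $w[s..t]$ for $w_s\cdots w_t$, which is empty if $s>t$. The NFA is \emph{trim} if every state lies on an accepting run.

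An \emph{IDA witness} consists of states $p\ne q$ and a word $v$ with $p\trans{v}p$, $p\trans{v}q$ and $q\trans{v}q$. An NFA without one is \emph{IDA-free}.

\begin{theorem}[{\cite[Theorem 3.1]{WS}}]\label{thm:ida}
For trim NFAs, being finitely ambiguous is equivalent to being IDA-free.
\end{theorem}

Given a finitely ambiguous NFA, we may trim it, which deletes whole SCCs, and then make every state initial and final. No accepting run is lost, and the result is IDA-free. So it suffices to bound the number of \emph{all} runs on a word in an IDA-free NFA. By Theorem~\ref{thm:ida}, this number is bounded for each such NFA.

\begin{claim}[{\cite[Lemma 2.4]{WS}}]\label{claim:unique}
In an IDA-free NFA, a run that stays in one SCC is determined by its word and its two ends.
\end{claim}

For a subset $X$ of an SCC $C$ and a word $u$, put
\[
 X\cdot u=\{q\in C\mid p\trans{u}q\text{ for some }p\in X\},\qquad
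 u\cdot X=\{p\in C\mid p\trans{u}q\text{ for some }q\in X\}.
\]
We need the following case of a proposition from~\cite[Section 2]{KMRW}.

\begin{proposition}\label{prop:subset}
Let $U$ and $V$ be subsets of two different SCCs of an IDA-free NFA. If $U\cdot u=U$ and $u\cdot V=V$, then no run on $u$ leads from $U$ to $V$.
\end{proposition}
\begin{proof}
Such a run could be extended by any number of copies of $u$, backwards inside the first SCC and forwards inside the second. So $u^e$ would have at least $e$ runs, for every $e$.
\end{proof}

The \emph{route} of a run is the sequence $(C_1,\dots,C_k)$ of SCCs that it visits. A route is determined by its set of SCCs. To \emph{restrict} an NFA to a route, keep only the states of $C_1,\dots,C_k$, the transitions inside each $C_h$, and the transitions from each $C_h$ to $C_{h+1}$. We call an NFA of this shape \emph{layered}. Restriction preserves IDA-freeness and all runs with the given route.

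We can also \emph{join} several IDA-free NFAs. Place them in a row, and add any transitions from each one to the next, all labelled by a new letter $\#$. No cycle reads $\#$, so the result is IDA-free. Joining two NFAs by all possible transitions gives $D(n+n')\ge D(n)D(n')$. Hence $\lambda$ exists, by Fekete's lemma.

Finally, we describe our trees. A \emph{tree on $[0,k]$} is a binary tree whose nodes are intervals. Its root is $[0,k]$ and its leaves are $[0,1],\dots,[k-1,k]$. Each inner node $[i,j]$ has children $[i,h]$ and $[h,j]$ for some $i<h<j$, called its \emph{split point}. Every $0<h<k$ is the split point of exactly one node. Right children have the \emph{label} $\Rt$. Left children and the root have the label $\Lf$.

\begin{lemma}\label{lem:parse}
If a node $[i,h]$ has label $\Lf$ and a node $[h,j]$ has label $\Rt$, then they are siblings. Consequently a tree can be reconstructed from the labels of its leaves, given any rule that determines the label of an inner node from its two subtrees.
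\end{lemma}
\begin{proof}
The nodes with left end $h$ are the sibling of $[i,h]$ and its leftmost descendants. Only the sibling is a right child.

For the reconstruction, start with the list of leaves. As long as the list has more than one entry, it starts with the label $\Lf$ and ends with $\Rt$, so some $\Lf$ is directly followed by an $\Rt$. Replace these two siblings by their parent, find its label by the rule, and repeat.
\end{proof}

\section{Singleton SCCs}\label{sec:singleton}

We begin with NFAs whose only simple cycles are self-loops. This case introduces the use of trees, and it admits a better constant than the general one.

\begin{theorem}\label{thm:singleton}
In an IDA-free NFA whose SCCs are singletons, each word has at most $(2+\sqrt3)^k$ runs with a given route of length $k$. Hence a finitely ambiguous NFA with $n$ states and singleton SCCs is $(3+\sqrt3)^n$-ambiguous.
\end{theorem}

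Restrict the NFA to the route, and call its states $p_1,\dots,p_k$. Add a letter $\#$, a state $p_0$ with a loop on every letter including $\#$, and the transition $(p_0,\#,p_1)$. The result is IDA-free, because a run leaving $p_0$ reads $\#$ and no other state loops on $\#$.

Let $\Sigma_i$ be the set of letters on which $p_i$ loops. For $i\le j$, let $L(i,j)$ be the largest number of runs from $p_i$ to $p_j$ on a word in $\Sigma_i^*$. Define $R(i,j)$ in the same way for words in $\Sigma_j^*$. Then $L(i,i)=R(i,i)=1$. Prefixing a word with $\#$ shows that it suffices to bound $L(0,k)$.

For all $i<j$ there is an index $b=b(i,j)$, with $i\le b<j$, such that no letter of $\Sigma_i\cap\Sigma_j$ leads from $p_b$ to $p_{b+1}$. Otherwise, one such letter for each step would spell the word of an IDA witness for $p_i$ and $p_j$. Fix these indices. Note that they do not depend on an input word.

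\begin{lemma}\label{lem:LR}
For $i<j$ we have
\begin{align*}
 L(i,j)&\le L(i,j-1)+\sum_{b(i,j)<h<j}L(i,h)\,R(h,j),\\
 R(i,j)&\le R(i+1,j)+\sum_{i<h\le b(i,j)}L(i,h)\,R(h,j).
\end{align*}
\end{lemma}
\begin{proof}
Consider the runs from $p_i$ to $p_j$ on $w\in\Sigma_i^*$. If $w\in\Sigma_j^*$ there are none. Otherwise write $w=uav$ with $a\notin\Sigma_j$ and $v\in\Sigma_j^*$. The step from $p_b$ to $p_{b+1}$ cannot be taken in $v$, so after $ua$ each run is in some $p_h$ with $h>b$. For a given $h<j$ there are at most $L(i,h)R(h,j)$ such runs. If $h=j$, then the run is in $p_{j-1}$ after $u$, since $a\notin\Sigma_j$, and the rest of it is determined. This gives at most $L(i,j-1)$ runs.

For $w\in\Sigma_j^*$, write instead $w=uav$ with $u\in\Sigma_i^*$ and $a\notin\Sigma_i$. After $u$ each run is in some $p_h$ with $h\le b$. If $h=i$, it must move to $p_{i+1}$ on $a$. The second inequality follows in the same way.
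\end{proof}

The two sums in Lemma~\ref{lem:LR} have disjoint ranges. This is the source of the saving.

\begin{proof}[Proof of Theorem~\ref{thm:singleton}]
Lemma~\ref{lem:LR} gives $L(i,i+1),R(i,i+1)\le1$. Expand $L(0,k)$ by the lemma until only such factors remain. Each resulting term is at most $1$ and corresponds to a different tree on $[0,k]$ with some leaves marked. Here $L(i,j)$ and $R(i,j)$ correspond to the node $[i,j]$ with label $\Lf$ and $\Rt$, respectively. The term $L(i,j-1)$ corresponds to a split whose right child is a marked leaf, and $R(i+1,j)$ to a split whose left child is a marked leaf. Thus no node has two marked children, and the label of an inner node $[i,j]$ with split point $h$ obeys the following rule:
\begin{itemize}
\item it is $\Lf$ if the right child is marked, and $\Rt$ if the left child is marked;
\item if neither child is marked, it is $\Lf$ exactly when $h>b(i,j)$.
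\end{itemize}
By Lemma~\ref{lem:parse}, the term is determined by the word of length $k$ over $\{\Lf,\Rt,\Lf^\bullet,\Rt^\bullet\}$ that lists the labels and marks of the leaves. This word starts with $\Lf$. It avoids the factor $\Lf^\bullet\Rt^\bullet$, which would describe two marked siblings.

The number $a_j$ of words of length $j$ avoiding this factor satisfies $a_0=1$, $a_1=4$ and $a_j=4a_{j-1}-a_{j-2}$. Therefore
\[
 L(0,k)\le a_{k-1}=\frac{(2+\sqrt3)^k-(2-\sqrt3)^k}{2\sqrt3}\le(2+\sqrt3)^k .
\]
Summing over all routes gives at most $\sum_k\binom nk(2+\sqrt3)^k=(3+\sqrt3)^n$ runs.
\end{proof}

\section{General case}\label{sec:general}

We now prove the main upper bound.

\begin{theorem}\label{thm:main}
A finitely ambiguous NFA with $n$ states is $15^n$-ambiguous. If it has $k$ SCCs, it is also $4^{n+k}(n/k)^{5k}$-ambiguous.
\end{theorem}

Both bounds follow from an estimate for a single route. Put $\gamma(1)=14$, $\gamma(2)=168$, $\gamma(3)=3353$, and
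\[
 \gamma(s)=\tfrac{9}{80}\,\lceil s/2\rceil\, s(s+1)(s^2+6s+3)\,4^s\qquad\text{for }s\ge4 .
\]

\begin{proposition}\label{prop:route}
In an IDA-free NFA, each word has at most $\prod_{h=1}^k\gamma(|C_h|)$ runs with the route $(C_1,\dots,C_k)$.
\end{proposition}

Until the proof of this proposition, we fix a layered IDA-free NFA with SCCs $Q_0,\dots,Q_k$, where $k\ge2$ and $|Q_0|=|Q_k|=1$.

Following~\cite{IK}, we make each $Q_h$ an undirected graph. Two distinct states $p,q\in Q_h$ are \emph{adjacent} if $z\trans{v}p$ and $z\trans{v}q$ for some $z\in Q_h$ and some word $v$. A \emph{coclique} is an independent set. Sets of size at most one, including the empty set, are both cliques and cocliques.

\begin{lemma}\label{lem:graph}
Let $A$ be a clique and $B$ a coclique of $Q_h$, and let $u$ be a word.
\begin{enumerate}
\item $A\cdot u$ is a clique, and for each $q\in A\cdot u$ exactly one run on $u$ leads from $A$ to $q$.
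\item $u\cdot B$ is a coclique, and for each $p\in u\cdot B$ exactly one run on $u$ leads from $p$ to $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p\trans{u}p'$ and $q\trans{u}q'$ inside $Q_h$. If $p=q$, then $p'$ and $q'$ are equal or adjacent. If $p$ and $q$ are adjacent, by way of $z$ and $v$, then $p'\ne q'$, as otherwise two runs on $vu$ would lead from $z$ to $p'$. So in this case $p'$ and $q'$ are adjacent. Both items follow from these two facts and Claim~\ref{claim:unique}.
\end{proof}

Let $c_h$ be the number of cliques of $Q_h$, let $d_h$ be the sum of their sizes, and let $\omega_h$ be their largest size. Define $\bar c_h$, $\bar d_h$ and $\bar\omega_h$ in the same way for cocliques. Partition $Q_h$ arbitrarily into $\kappa_h=\lceil|Q_h|/2\rceil$ \emph{blocks} of size at most two. Every block is a clique or a coclique.

For $i<j$, an \emph{$(i,j)$-frame} $(A,w,B)$ consists of a clique $A\subseteq Q_i$, a word $w$ and a coclique $B\subseteq Q_j$. Its \emph{runs} are the runs on $w$ from $A$ to $B$. For $m=|w|$ and $0\le t\le m$, put
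\[
 U_t=A\cdot w[1..t],\qquad V_t=w[t+1..m]\cdot B .
\]
Each $U_t$ is a clique and each $V_t$ is a coclique. For a run $\rho$ of the frame, let $\ell$ be its last time in $Q_i$ and $r$ its first time in $Q_j$. Its \emph{exit type} is $(U_\ell,\rho_\ell)$ and its \emph{entry type} is $(V_r,\rho_r)$. Since $\rho_\ell\in U_\ell$ and $\rho_r\in V_r$, there are at most $d_i$ exit types and at most $\bar d_j$ entry types.

Define $x(i,i+1)=\bar\omega_{i+1}$ and $y(i,i+1)=\omega_i$, and for $j>i+1$ define
\begin{align}
 x(i,j)&=\bar d_j\sum_{i<h<j}\kappa_h\,(\bar c_h-\mathbf 1_{h>i+1})\,c_h\;x(i,h)\,y(h,j),\label{eq:x}\\
 y(i,j)&=d_i\sum_{i<h<j}\kappa_h\,\bar c_h\,(c_h-\mathbf 1_{h<j-1})\;x(i,h)\,y(h,j).\label{eq:y}
\end{align}
Here $\mathbf 1_P$ is $1$ if $P$ holds and $0$ otherwise.

\begin{lemma}\label{lem:recursion}
The following hold in every $(i,j)$-frame.
\begin{enumerate}
\item At most $\bar c_j\,x(i,j)$ runs have a given exit type $(U,p)$. If $U_m=U$, then at most $(\bar c_j-1)\,x(i,j)$ do.
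\item At most $c_i\,y(i,j)$ runs have a given entry type $(V,q)$. If $V_0=V$, then at most $(c_i-1)\,y(i,j)$ do.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both items together by induction on $j-i$. Reversing runs and exchanging cliques with cocliques preserves Proposition~\ref{prop:subset} and Lemma~\ref{lem:graph}, and it exchanges the two items. So we give the argument for the first.

Call a time $t$ a \emph{cut} if $U_t=U$ and the pair $(U_t,V_t)$ does not occur at a later time. There are at most $\bar c_j$ cuts. Let $\rho$ have exit type $(U,p)$, and let $t\ge\ell$ be the cut with $(U_t,V_t)=(U_\ell,V_\ell)$. The word $u=w[\ell+1..t]$ satisfies $U\cdot u=U$ and $u\cdot V_t=V_t$. If $r\le t$, then $\rho$ leads from $U$ to $V_t$ on $u$, contrary to Proposition~\ref{prop:subset}. Hence $\ell\le t<r$. If $U_m=U$, then $m$ is a cut that serves no run in this way, because $r\le m$.

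It therefore suffices to fix a cut $t<m$ and to show that at most $x(i,j)$ runs of exit type $(U,p)$ satisfy $\ell\le t<r$. For $i<h<j$ put
\[
 F_h=(\bar c_h-1)\,x(i,h),\qquad G_h=\bar d_j\,c_h\,y(h,j).
\]
By the second item, summed over the entry types, every $(h,j)$-frame has at most $G_h$ runs. We distinguish two cases according to the state $\rho_t$.

\emph{Case 1: $\rho_t\in Q_h$ with $i<h<j$.} For $z\in Q_h$, let $f_z$ be the number of runs on $w[1..t]$ from $A$ to $z$ with exit type $(U,p)$. Let $g_z$ be the number of runs on $w[t+1..m]$ from $z$ to $B$. We must bound $\sum_zf_zg_z$. For every coclique $K$ we have $\sum_{z\in K}f_z\le F_h$, by induction for the frame $(A,w[1..t],K)$ and because $U_t=U$. For every clique $K$ we have $\sum_{z\in K}g_z\le G_h$. In particular, $f_z\le F_h$ and $g_z\le G_h$ for all $z$. So $\sum_{z\in K}f_zg_z\le F_hG_h$ for every block $K$, whether it is a clique or a coclique. This case contributes at most $\kappa_hF_hG_h$ runs for each $h$.

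\emph{Case 2: $\rho_t\in Q_i$.} Then $t=\ell$, $\rho_t=p$ and $\rho_{t+1}\in Q_{i+1}$. By Lemma~\ref{lem:graph} the run is determined up to time $t$.

If $j=i+1$, then $\rho_{t+1}$ lies in the coclique $V_{t+1}$ and determines the rest of the run. This gives at most $\bar\omega_j=x(i,j)$ runs. As Case~1 does not arise, the base of the induction is proved.

If $j>i+1$, we count the runs on $w[t+2..m]$ from each block of $Q_{i+1}$ to $B$. A block that is a clique gives at most $G_{i+1}$ runs. Any other block is a coclique of size two and gives at most $2G_{i+1}\le\bar\omega_{i+1}G_{i+1}$ runs. So the two cases together give at most
\[
 \kappa_{i+1}\,x(i,i+1)\,G_{i+1}+\sum_{i<h<j}\kappa_hF_hG_h=x(i,j)
\]
runs, by~\eqref{eq:x}.
\end{proof}

To solve the recursion, we assign to each $Q_h$ a matrix with rows and columns indexed by $\Lf,\Rt$. Omitting the subscript $h$ on the right, it is
\[
 T_h=\kappa\begin{pmatrix}
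 \bar\omega d\,(2c\bar c-\bar c)&\ 2\,\bar\omega\omega\,c\bar c\\[2pt]
 \bar dd\,(2c\bar c-c-\bar c)&\ \bar d\omega\,(2c\bar c-c)
 \end{pmatrix}.
\]

\begin{lemma}\label{lem:product}
Each word has at most $2\,(T_1\cdots T_{k-1})_{\Lf\Rt}$ runs from $Q_0$ to $Q_k$.
\end{lemma}
\begin{proof}
We have $d_0=\bar d_k=1$ and $\bar c_k=2$. So by Lemma~\ref{lem:recursion} there are at most $2x(0,k)$ such runs. Expanding~\eqref{eq:x} and~\eqref{eq:y} writes $x(0,k)$ as a sum with one term for each tree on $[0,k]$, where $x$ corresponds to the label $\Lf$ and $y$ to the label $\Rt$.

We group the factors of a term by their subscript $h$, where $0<h<k$. Consider the node with split point $h$. Let $\alpha=0$ if its left child is a leaf and $\alpha=1$ otherwise. Define $\beta$ in the same way for its right child. The factors with subscript $h$ are:
\begin{itemize}
\item from the left child, $\bar\omega_h$ if $\alpha=0$ and $\bar d_h$ if $\alpha=1$;
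\item from the right child, $\omega_h$ if $\beta=0$ and $d_h$ if $\beta=1$;
\item from the node itself, $\kappa_h(\bar c_h-\alpha)c_h$ if its label is $\Lf$ and $\kappa_h\bar c_h(c_h-\beta)$ if its label is $\Rt$.
\end{itemize}
Let $\eta_h$ be the label of this node, and let $\varepsilon_h$ be the label of the leaf $[h-1,h]$. Then $\alpha=0$ exactly when $\varepsilon_h=\Lf$, and $\beta=0$ exactly when $\varepsilon_{h+1}=\Rt$. So the product of the three factors depends only on $\varepsilon_h$, $\varepsilon_{h+1}$ and $\eta_h$. Its sum over the two values of $\eta_h$ is the $(\varepsilon_h,\varepsilon_{h+1})$ entry of $T_h$.

By Lemma~\ref{lem:parse}, the sequences $\varepsilon$ and $\eta$ determine the tree. Also $\varepsilon_1=\Lf$ and $\varepsilon_k=\Rt$. Summing over all such sequences gives $x(0,k)\le(T_1\cdots T_{k-1})_{\Lf\Rt}$.
\end{proof}

For a $2\times2$ matrix $T$ put
\[
 \|T\|=\Bigl(T_{\Lf\Lf}^2+\bigl(\tfrac43T_{\Lf\Rt}\bigr)^2+\bigl(\tfrac34T_{\Rt\Lf}\bigr)^2+T_{\Rt\Rt}^2\Bigr)^{1/2}.
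\]
This is the Frobenius norm after conjugation by $\operatorname{diag}(4,3)$, so it is submultiplicative. Clearly $T_{\Lf\Rt}\le\|T\|$.

\begin{lemma}\label{lem:norm}
For every $h$ we have $\|T_h\|\le\gamma(|Q_h|)$.
\end{lemma}
\begin{proof}
Let $s=|Q_h|$, and omit the subscript $h$. Complementing the graph exchanges the diagonal entries of $T$ and preserves its norm. Up to complementation there are four graphs with $s\le3$:
\[
\begin{array}{l|c|c|c|c|c}
 \text{graph}&(c,d,\omega)&(\bar c,\bar d,\bar\omega)&\kappa&T/\kappa\text{, row by row}&\|T\|\\\hline
 \text{one vertex}&(2,1,1)&(2,1,1)&1&6,\ 8;\ \ 4,\ 6&<14\\
 \text{one edge}&(4,4,2)&(3,2,1)&1&84,\ 48;\ \ 136,\ 80&<168\\
 \text{path, }s=3&(6,7,2)&(5,5,2)&2&770,\ 240;\ \ 1715,\ 540&<3251\\
 \text{triangle}&(8,12,3)&(4,3,1)&2&720,\ 192;\ \ 1872,\ 504&<3353
\end{array}
\]

Now let $s\ge4$. Counting the subsets of a largest clique and the remaining vertices gives $d\ge\omega2^{\omega-1}+s-\omega\ge3\omega$. Likewise $\bar d\ge3\bar\omega$. Hence
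\begin{equation}\label{eq:norm}
 \|T\|\le2\kappa\,c\bar c\,d\bar d\,\Bigl(\tfrac19+\tfrac{16}{729}+\tfrac9{16}+\tfrac19\Bigr)^{1/2}\le\tfrac95\,\kappa\,c\bar c\,d\bar d .
\end{equation}
Consider the pairs of a clique $U$ and a coclique $V$ whose union is a given set $Z$ of size $z$. At most $z+1$ of these pairs are disjoint~\cite[Section 4]{IK}. At most $z$ are not: in such a pair $U\cap V$ is a single vertex, and its neighbours in $Z$ determine the pair. As in~\cite{IK}, it follows that
\[
 c\bar c\le\sum_{z=0}^s\binom sz(2z+1)=(s+1)2^s .
\]
Weighting each pair by $|U||V|$ gives
\begin{align*}
 d\bar d&\le\sum_{z=0}^s\binom sz\Bigl((z+1)\Bigl\lfloor\frac{z^2}4\Bigr\rfloor+z\Bigl\lfloor\frac{(z+1)^2}4\Bigr\rfloor\Bigr)\\
 &\le\sum_{z=0}^s\binom sz\frac{2z^3+3z^2}{4}=\frac{s(s^2+6s+3)\,2^s}{16}.
\end{align*}
Substituting both bounds in~\eqref{eq:norm} gives $\gamma(s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:route}]
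Suppose that $w$ has $N$ runs with the given route, and put $\Gamma=\prod_h\gamma(|C_h|)$. Form a row consisting of a new state, $e$ copies of the restriction to the route, and another new state. Join them by all $\#$-transitions from the last SCC of each part to the first SCC of the next. The result is layered and IDA-free, and its two outer SCCs are singletons. The word $\#(w\#)^e$ has at least $N^e$ runs between them. By Lemmas~\ref{lem:product} and~\ref{lem:norm}, $N^e\le2\Gamma^e$. Letting $e$ grow gives $N\le\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n_1,\dots,n_k$ be the sizes of the SCCs. Trim the NFA and sum Proposition~\ref{prop:route} over all routes. This shows that each word has at most $\prod_{i=1}^k(1+\gamma(n_i))$ accepting runs.

For $s=1,\dots,5$ the values of $1+\gamma(s)$ are $15$, $169$, $3354$, $49537$ and $601345$. Each is at most $15^s$. For $s\ge5$ we have $\gamma(s+1)/\gamma(s)\le4\cdot\frac43\cdot\frac75\cdot(\frac65)^2<15$. So $1+\gamma(s)\le15^s$ for all $s$, and the product is at most $15^n$.

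We also have $1+\gamma(s)\le4s^54^s$ for all $s$. Since $\prod_in_i\le(n/k)^k$, the second bound follows.
\end{proof}

The estimate extends to polynomial ambiguity. The link between the degree of the polynomial and consecutive IDA witnesses, used in the next proof, goes back to~\cite{WS}.

\begin{corollary}\label{cor:poly}
If an NFA with $n$ states has $\Oh(m^d)$ accepting runs on words of length $m$, then it has at most $15^nm^d$ accepting runs on every word of length $m\ge1$.
\end{corollary}
\begin{proof}
Trim the NFA. The number of all runs on a word of length $m$ is then $\Oh(m^d)$. No SCC contains an IDA witness, since this would give two cycles through one state with the same word, and hence exponentially many runs.

Restrict the NFA to the route of some run. Cut the route greedily from the left into maximal segments $S_0,\dots,S_e$ whose restrictions are IDA-free. By maximality, for each $1\le j\le e$ there is an IDA witness $(p_j,q_j,v_j)$ with $p_j$ in $S_{j-1}$ and $q_j$ in the first SCC of $S_j$. For $j<e$ choose $u_j$ with $q_j\trans{u_j}p_{j+1}$. The word $v_1^tu_1v_2^t\cdots u_{e-1}v_e^t$ has at least $t^e$ runs, so $e\le d$.

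On a word of length $m$ there are at most $m^e$ choices for the positions at which a run changes segment. For each choice, apply Proposition~\ref{prop:route} to every segment. Then sum over the routes as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:matrices}
If a set of $n\times n$ zero-one matrices generates a finite semigroup over the integers, then the entries of each element of the semigroup sum to at most $15^n$. If the generators are upper triangular, the sum is at most $(3+\sqrt3)^n$.
\end{corollary}
\begin{proof}
As in~\cite{KMRW}, read the generators as the transition matrices of an NFA whose states are all initial and final. The entries of a product sum to the number of runs on the corresponding word, so this NFA is finitely ambiguous. Apply Theorems~\ref{thm:main} and~\ref{thm:singleton}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

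The examples behind the lower bounds $2^{1.0221n}$ in~\cite{WS} and $\Omega((1+\sqrt2)^n)$ in~\cite{KMRW} have singleton SCCs. We obtain faster growth by using SCCs with three states.

\begin{theorem}\label{thm:lower}
For every $k\ge1$ there is a finitely ambiguous NFA with $4k+3$ states over $48$ letters that has at least $100^k$ accepting runs on some word. Hence $D(n)\ge10^{n/2-3}$ for all $n\ge1$.
\end{theorem}

The NFA has a set of states $Q_i=\{1_i,2_i,3_i\}$ for each $0\le i\le k$, and a state $g_i$ for each $0\le i<k$. All states are initial and final. Its transitions are the union of $k$ gadgets. Gadget $i$, for $0\le i<k$, acts on $Q_i\cup\{g_i\}\cup Q_{i+1}$. Within it we write $1,2,3$ for the states of $Q_i$, then $g$ for $g_i$, and $1',2',3'$ for the states of $Q_{i+1}$.

The alphabet consists of three disjoint copies $\Sigma_0,\Sigma_1,\Sigma_2$ of $\{a_1,\dots,a_{16}\}$, indexed modulo three. Gadget $i$ uses $\Sigma_i$, and its transitions are listed in Table~\ref{tab:gadget}.

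\begin{table}[ht]
\centering\small
$\begin{array}{c|l|ccc|c|ccc}
 \text{letter}&\text{transitions}&1&2&3&g&1'&2'&3'\\\hline
 &&1&1&0&0&0&0&0\\
 a_1&1\to1;\ \ 2\to2;\ \ \{1,2\}\to g;\ \ 2'\to2'&1&1&0&2&0&0&0\\
 a_2&1\to\{2,3\};\ \ \{1,2,g\}\to g;\ \ \{1,2,2'\}\to2'&0&1&1&4&0&2&0\\
 a_3&2\to3;\ \ \{2,3,g\}\to g;\ \ \{2,3,2'\}\to2'&0&0&1&6&0&4&0\\
 a_4&3\to3;\ \ g\to g;\ \ \{3,g\}\to1'&0&0&1&6&7&0&0\\
 a_5&3\to3;\ \ g\to g;\ \ \{3,g\}\to\{1',3'\};\ \ 1'\to3'&0&0&1&6&7&0&14\\
 a_6&3\to\{2,3\};\ \ \{g,1'\}\to1';\ \ \{g,3'\}\to3'&0&1&1&0&13&0&20\\
 a_7&3\to\{1,2\};\ \ \{2,3\}\to g;\ \ \{2,3,1',3'\}\to1'&1&1&0&2&35&0&0\\
 a_8&1\to2;\ \ \{1,2,g\}\to g;\ \ \{1,2,1'\}\to1'&0&1&0&4&37&0&0\\
 a_9&2\to\{1,2\};\ \ \{2,g\}\to\{1',3'\};\ \ 1'\to3'&1&1&0&0&5&0&42\\
 a_{10}&1\to\{1,2\};\ \ \{1,2\}\to g;\ \ 1'\to1';\ \ 3'\to3'&1&1&0&2&5&0&42\\
 a_{11}&1\to2;\ \{1,2,g\}\to g;\ \{1,2,1'\}\to1';\ \{1,2,3'\}\to3'&0&1&0&4&7&0&44\\
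 a_{12}&2\to2;\ \ \{g,1'\}\to1';\ \ \{g,3'\}\to3'&0&1&0&0&11&0&48\\
 a_{13}&2\to\{1,2\};\ \ \{2,1',3'\}\to2'&1&1&0&0&0&60&0\\
 a_1&\text{as above}&1&1&0&2&0&60&0\\
 a_2&\text{as above}&0&1&1&4&0&62&0\\
 a_3&\text{as above}&0&0&1&6&0&64&0\\
 a_{14}&\{3,g\}\to g;\ \ \{3,2'\}\to2'&0&0&0&7&0&65&0\\
 a_{15}&g\to g;\ \ \{g,2'\}\to1'&0&0&0&7&72&0&0\\
 a_5&\text{as above}&0&0&0&7&7&0&79\\
 a_6&\text{as above}&0&0&0&0&14&0&86\\
 a_{16}&\{1',3'\}\to\{1',2'\}&0&0&0&0&100&100&0
\end{array}$
\caption{One gadget. An entry $X\to Y$ stands for all transitions from $X$ to $Y$. The first column spells a word of length $21$. Each row counts, by their last state, the runs from $\{1,2\}$ on the prefix ending in that row.}
\label{tab:gadget}
\end{table}

\begin{lemma}\label{lem:free}
This NFA is IDA-free.
\end{lemma}
\begin{proof}
Suppose that $(p,q,v)$ is an IDA witness, with $p\in Q_i$ or $p=g_i$. No transition goes backwards in the order $Q_0,g_0,Q_1,g_1,\dots$. A cycle through $p$ therefore uses only gadgets $i-1$ and $i$, so $v$ has no letter of $\Sigma_{i+1}$. Such a letter is needed to leave $Q_{i+1}$. Hence $q$ lies in $Q_i$, equals $g_i$, or lies in $Q_{i+1}$.

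\emph{Case 1: $p,q\in Q_i$.} Then two different runs on $vv$ lead from $p$ to $q$ inside $Q_i$. We inspect the transitions inside $Q_i$, that is, those among unprimed states and those among primed states in the table. When two runs separate, they reach the pair $\{1_i,2_i\}$ or the pair $\{2_i,3_i\}$. The only letter on which both states of such a pair have a successor in $Q_i$ is $a_1\in\Sigma_i$, which fixes $1_i$ and $2_i$. So the two runs never meet again, a contradiction.

In the remaining cases the cycle through $q$ uses only gadgets $i$ and $i+1$. So $v\in\Sigma_i^*$, and the whole witness lies in gadget $i$.

\emph{Case 2: $p$ is unprimed and $q=g$.} The letters on which $g$ loops are
\[
 a_2,\ a_3,\ a_4,\ a_5,\ a_8,\ a_{11},\ a_{14},\ a_{15}.
\]
On these letters, the transitions among unprimed states go strictly upwards in the order $1<2<3$, except for the loops at $3$ on $a_4$ and $a_5$. So $v\in\{a_4,a_5\}^*$. Neither letter leads from an unprimed state to $g$.

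\emph{Case 3: $p=g$ and $q$ is primed.} On the same eight letters, no transition among primed states goes downwards in the order $2'<1'<3'$. So the cycle through $q$ consists of loops, and $v\in\{a_2,a_3,a_8,a_{11},a_{14}\}^*$. None of these letters leads from $g$ to a primed state.

\emph{Case 4: $p$ is unprimed and $q$ is primed.} Follow the two cycles simultaneously, as a cycle of pairs of states. By the table, no letter moves a pair downwards in the order
\[
 (3,1')<(3,3')<(1,1')<(2,1')<(1,3')<(2,3')<(1,2')<(2,2')<(3,2').
\]
So $p$ and $q$ both loop on every letter of $v$. The common loops are on $a_6$ for $(3,1')$ and $(3,3')$, on $a_{10}$ for $(1,1')$ and $(1,3')$, on $a_{12}$ for $(2,1')$ and $(2,3')$, and on $a_1$ for $(1,2')$ and $(2,2')$. Thus $v$ is a power of one of these four letters. On $a_6$ and $a_{12}$ no transition leaves the set of unprimed states. On $a_1$ and $a_{10}$ no transition enters the set of primed states. So $p\trans{v}q$ is impossible.
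\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The NFA is trim, so it is finitely ambiguous by Lemma~\ref{lem:free} and Theorem~\ref{thm:ida}. Let $u_i\in\Sigma_i^*$ be the word in the first column of Table~\ref{tab:gadget}. If $N$ runs end in each of $1_i$ and $2_i$, then they have $100N$ extensions along $u_i$ to each of $1_{i+1}$ and $2_{i+1}$. So $u_0u_1\cdots u_{k-1}$ has at least $100^k$ accepting runs.

For $n\ge7$, take $k=\lfloor(n-3)/4\rfloor\ge(n-6)/4$ and add isolated states. This gives $D(n)\ge100^k\ge10^{n/2-3}$. For $n\le6$ the bound follows from $D(n)\ge1$.
\end{proof}

\end{document}
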